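\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CPl}{\CP^\infty_{-1}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\hker}{\backslash\!\!\backslash}
\newcommand{\hcok}{/\!\!/}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The stable mapping class group mod $p$]{A short calculation of
the mod $p$ homology of the stable mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, at all primes, of Galatius' calculation of the
mod $p$ homology of the stable mapping class group. The hard step is to
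show, for odd $p$, that every primitive homology class of
$\Omega^\infty\Sigma\CPl$ is a suspension. We deduce this from the
commutativity of the smash product.
\end{abstract}

\maketitle

\section{Introduction}

The mapping class group $\Gamma_{g,n}$ consists of the isotopy classes
of diffeomorphisms of an oriented surface of genus $g$ with $n$ boundary
circles, where diffeomorphisms preserve the orientation and fix the
boundary. By Harer stability \cite{H}, $H_k(\Gamma_{g,n};\Z)$ stops
depending on $g$ and $n$ once $g$ is large compared with $k$. The common
value is the homology of the stable group
$\Gamma_\infty=\operatorname{colim}_g\Gamma_{g,1}$.

\subsection{The theorems of Madsen--Weiss and Galatius}

Let $\CPl$ be the Thom spectrum of the negative of the tautological line
bundle on $\CP^\infty$. Madsen and Weiss \cite{MW} proved that
$\Z\times B\Gamma_\infty^+\simeq\Omega^\infty\CPl$. Galatius \cite{G}
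calculated the mod $p$ homology of this space for every prime $p$, and
with it the stable mod $p$ homology of $\Gamma_{g,n}$. This paper gives
a simpler proof of his results.

\subsection{Outline and statement of results}

Homology has coefficients in $\F_p$. Put $T=\Sigma\CP^\infty_+$ and
$F=\Omega^\infty\Sigma\CPl$, so that $\Omega F=\Omega^\infty\CPl$. The
spectrum $\Sigma\CPl$ is the fibre of the circle transfer
$t\colon\Sigma^\infty T\to S^0$. With $Q=\Omega^\infty\Sigma^\infty$
this gives a fibration
\begin{equation}\label{eq:fib}
  F\xrightarrow{\ \omega\ }QT\xrightarrow{\ \partial\ }QS^0 .
\end{equation}
A subscript $0$ on $Q$ or $\Omega$ selects the basepoint component. We
write $PA$ and $QA$ for the primitives and indecomposables of a Hopf
algebra $A$, and $\hker$ and $\hcok$ for Hopf algebra kernels and
cokernels. The symbol $s^{-1}$ lowers degrees by one, and $E[V]$ is an
exterior algebra. Put
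\[
  N=H_*(QT)\hker\partial_*,\qquad C=H_*(QS^0)\hcok\partial_*,\qquad
  C_0=H_*(Q_0S^0)\hcok\partial_* .
\]

Let $\iota\in H_0(QS^0)$ be the class of the identity map. The algebra
$H_*(QS^0)$ is free commutative, with $\iota$ inverted, on certain
Dyer--Lashof monomials $Q^I\iota$ which we call \emph{basic}
(Section~\ref{sec:ops}). Let $H^{(0)}$ be the subalgebra generated by
$\iota^{\pm1}$ and the basic monomials that contain no Bockstein. For
$p=2$ this condition means that all entries of $I$ are even.

The following five statements are those of \cite[\S1.2]{G}.

\begin{thm}\label{thm:coker}
The maps $H^{(0)}\to C$ and $H^{(0)}\cap H_*(Q_0S^0)\to C_0$ are
isomorphisms. Hence $C$ and $C_0$ vanish in degrees not divisible by
$2(p-1)$. The dual $C_0^*$ is a polynomial algebra.
\end{thm}

\begin{thm}\label{thm:F}
There is a short exact sequence of Hopf algebras
\[
  \F_p\to D\to H_*(F)\xrightarrow{\ \omega_*\ }N\to\F_p
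\]
with $D$ canonically isomorphic to $E[s^{-1}PC]$, and it admits a
splitting. The Hopf algebra $H_*(F)$ is primitively generated. If $p$ is
odd, it is free commutative.
\end{thm}

\begin{thm}\label{thm:two}
Let $p=2$. Looping \eqref{eq:fib} gives a short exact sequence of Hopf
algebras
\[
  \F_2\to H_*(\Omega^\infty\CPl)\to H_*(Q\CP^\infty_+)
  \xrightarrow{\ \Omega\partial_*\ }H_*(\Omega QS^0)\to\F_2 .
\]
The homology suspension identifies $Q(\Omega\partial_*)$ with
$P(\partial_*)$, and $H^*(\Omega_0QS^0)$ is a primitively generated
polynomial algebra.
\end{thm}

\begin{thm}\label{thm:odd}
Let $p$ be odd. The homology suspension
$\sigma_*\colon QH_*(\Omega^\infty\CPl)\to PH_*(F)$ is onto.
\end{thm}

\begin{cor}\label{cor:free}
Let $p$ be odd, and let $Y\subseteq H_*(\Omega_0^\infty\CPl)$ be a set
of homogeneous classes which $\sigma_*$ maps bijectively onto a basis of
$PH_{\geq2}(F)$. Then $H_*(\Omega_0^\infty\CPl)$ is free commutative on
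\[
  Y\cup\{\beta Q^sy\mid y\in Y,\ \deg y=2s-1\}.
\]
The algebra $H_*(\Omega^\infty\CPl)$ has one further generator, which is
invertible of degree zero and suspends to a generator of $H_1(F)$.
\end{cor}

The main difficulty is Theorem~\ref{thm:odd}, and our proof of it has
three steps.
\begin{enumerate}
\item Primitives of odd degree are suspensions. This is a classical fact
which has nothing to do with $\CPl$ (Proposition~\ref{prop:browder}).
\item The stable map $t\wedge1-1\wedge t$ is killed by $t$, so it
produces a map $T\wedge T\to F$. Since $T\wedge T$ is a suspension, this
supplies suspension classes of even degree (Lemma~\ref{lem:koszul}).
\item These two kinds of classes generate the kernel of $\partial_*$ on
indecomposables under homology operations (Theorem~\ref{thm:kernel}).
This uses the shape of the Adem relations but none of their
coefficients.
\end{enumerate}

\subsection{Earlier work}

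In \cite{G}, Theorem~\ref{thm:odd} rests on a bound for the degrees of
generators of $\Ker Q\partial_*$. That bound is proved with derived
functors on unstable modules over an auxiliary free algebra. It is then
combined with a comparison of two path-loop spectral sequences and a
count of degrees modulo $2(p-1)$. Steps (2) and (3) replace all of this,
and we have not found them in the literature. One ingredient of (3) is
implicit in \cite[\S4]{G}: a relation applied to a class that already
contains a Bockstein gives nothing new.

The smash product also removes the calculations with Adem relations by
which \cite{G} finds the image of $\partial_*$, and it treats all primes
at once. Describing $H_*(QS^0)$ through this commutative product is an
idea found in the work of Turner \cite{T}, Ch\'on \cite{Ch} and Lahtinen
\cite{L}. We use only the elementary Lemma~\ref{lem:poly}, and not their
presentations.

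The remaining deductions, in Sections~\ref{sec:F} and~\ref{sec:two} and
the proof of Corollary~\ref{cor:free}, follow the plan of \cite{G}. The
same plan underlies the calculations for spin and non-orientable
surfaces \cite{G2,RW}. Like \cite{G}, we take as known the homology of
$QX$ \cite{CLM} and the values of $\partial_*$ on $H_*(T)$ \cite{MMM}.
No result of \cite{G} is assumed.

\section{Recollections}

\subsection{Hopf algebras}

In this subsection Hopf algebras are commutative, cocommutative,
connected and of finite type. A disconnected infinite loop space is
handled by the natural splitting
$H_*(X)=\F_p[\pi_0X]\otimes H_*(X_0)$. Let $\xi$ be the $p$th power map
of $A$, and let $\lambda\colon A\to A$ be dual to the $p$th power map of
$A^*$. Then $\lambda$ is an algebra map which kills primitives. We use
the following facts from \cite[\S\S4, 6, 7]{MM}.

\begin{enumerate}
\item[(H1)] These Hopf algebras form an abelian category, on which $P$
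is left exact and $Q$ is right exact. A Hopf algebra is a free module
over any Hopf subalgebra.
\item[(H2)] The map $PA\to QA$ is bijective in odd degrees, and its
kernel consists of $p$th powers. It is onto if and only if $\lambda$
vanishes in positive degrees. So Hopf subalgebras of a primitively
generated Hopf algebra are primitively generated.
\item[(H3)] As an algebra, $A$ is a tensor product of exterior,
polynomial and truncated polynomial algebras on one generator each. It
is polynomial if and only if $\xi$ is injective.
\item[(H4)] The functor $A\mapsto(PA,\xi)$ is an equivalence from
primitively generated Hopf algebras to graded vector spaces with a $p$th
power map. Given a basis of $PA$, the monomials in it with exponents
less than $p$ form a basis of $A$. Here classes of odd degree have
exponent at most $1$.
\end{enumerate}

\begin{lem}\label{lem:hopf}
Let $A$ be free commutative, and let $x\in PA$ have even degree if $p$
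is odd. If $x^p=0$ then $x=0$. If $A$ is also primitively generated,
then every Hopf subalgebra is free commutative on a set of primitives.
\end{lem}

\begin{proof}
For $p=2$ the ring $A$ is a domain. For odd $p$, a nilpotent element of
even degree is decomposable. So $x$ lies in the polynomial ring $\xi A$
by (H2), and $x=0$. For a Hopf subalgebra $A'$, choose primitives which
give a basis of $PA'/\xi PA'$. Their nonzero iterated $p$th powers form
a basis of $PA'$, and (H4) applies.
\end{proof}

\subsection{The spectral sequence}

We number the columns of the Eilenberg--Moore spectral sequence
$0,1,2,\dots$. The $r$th differential lowers the column by $r$ in
cohomology and raises it by $r$ in homology. The next collapse argument
is standard; compare \cite{S}.

\begin{prop}\label{prop:collapse}
Let $X\xrightarrow{i}Y\xrightarrow{f}Z$ be a fibration sequence of
connected infinite loop spaces of finite type. Suppose that
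$G=H^*(Z)\hker f^*$ is polynomial. Then the spectral sequence converging
to $H^*(X)$ has
\[
  E_\infty=E_2=(H^*(Y)\hcok f^*)\otimes E[s^{-1}QG],
\]
with the first factor in column $0$ and $s^{-1}QG$ in column $1$. In
particular the image of $i_*$ is $H_*(Y)\hker f_*$, and $i_*$ is
injective if $f_*$ is onto.
\end{prop}

\begin{proof}
The group $\pi_1Z$ acts on the connected space $X$ by translations, so
it acts trivially on homology and the spectral sequence converges
\cite{D}. Let $A=H^*(Z)\otimes_G\F_p$ be the image of $f^*$. By (H1),
$H^*(Z)$ is free over $G$ and $H^*(Y)$ is free over $A$. Therefore
\[
  \Tor_{H^*(Z)}(H^*(Y),\F_p)=H^*(Y)\otimes_A\Tor_{H^*(Z)}(A,\F_p)
  =H^*(Y)\otimes_A\Tor_G(\F_p,\F_p),
\]
which is the stated algebra. It is generated by columns $0$ and $1$,
where all differentials vanish.
\end{proof}

\subsection{The loop suspension}

The map $\sigma_*\colon QH_*(\Omega X)\to PH_{*+1}(X)$ is induced by the
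evaluation $\Sigma\Omega X\to X$. We call the classes in its image
\emph{suspensions}. A based map $\Sigma Z\to X$ factors through the
evaluation, so it carries $\tilde H_*(\Sigma Z)$ to suspensions.

Let $X$ be simply connected. Column $1$ of the homology spectral
sequence of the path fibration is $s^{-1}PH_*(X)$, and the classes there
which survive correspond to the suspensions \cite[Prop.~4.5]{S}. The
following result is due to Browder \cite[\S5]{B} and Clark \cite{Cl}. We
include the standard proof for completeness.

\begin{prop}\label{prop:browder}
Let $p$ be odd and let $X$ be a simply connected infinite loop space of
finite type. Every primitive of odd degree in $H_*(X)$ is a suspension.
\end{prop}

\begin{proof}
The homology spectral sequence is one of Hopf algebras, with $E^2$ dual
to $\Tor_{H^*(X)}(\F_p,\F_p)$. By (H3), $E^2=E[U_2]\otimes S$. Here
$U_2$ lies in column $1$ and has odd degree, and $S$ is polynomial on
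primitives of even degree in columns $1$ and $2$.

Suppose inductively that $E^r=E[U_r]\otimes S/(Z_r)$, where
$U_r\subseteq U_2$ and $Z_r\subseteq PS$ lies in columns $\leq r$. The
differential $d^r$ preserves primitives, and all primitives of odd
degree lie in column $1$. So $d^r$ vanishes on $S/(Z_r)$. It maps $U_r$
to column $r+1$ of $P(S/(Z_r))=PS/\sum_k\xi^kZ_r$. As $\xi$ is injective
on $PS$, it is injective on this quotient in columns $>r$. Thus a basis
of $d^rU_r$ freely generates a polynomial Hopf subalgebra, and is a
regular sequence by (H1). So $E^r$ is a Koszul complex whose homology
$E^{r+1}$ again has the assumed form. In particular the classes of even
degree in column $1$ all survive.
\end{proof}

\section{Homology operations}\label{sec:ops}

\subsection{Dyer--Lashof operations and the homology of $QX$}

We recall what we need from \cite[Ch.~I]{CLM}, with the changes for
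$p=2$ in square brackets. The homology of an infinite loop space carries
operations $Q^s$, $s\geq0$, of degree $2s(p-1)$ [$s$]. It also carries
the Bockstein $\beta$ and the dual Steenrod operations $P^i_*$
[$Sq^i_*$]. All of these commute with $\sigma_*$ up to sign. They
satisfy Cartan formulas, and so they act on indecomposables.

We have $Q^sx=0$ if $2s<\deg x$, and $Q^sx=x^p$ if $2s=\deg x$ [read $s$
for $2s$]. On classes of even degree [on all classes],
\begin{equation}\label{eq:lambda}
  \lambda Q^{ps}=Q^s\lambda,\qquad \lambda Q^s=0\quad\text{if }p\nmid s.
\end{equation}

A monomial $Q^I=\beta^{\epsilon_1}Q^{s_1}\cdots\beta^{\epsilon_k}Q^{s_k}$
[all $\epsilon_j=0$] is \emph{admissible} if
$s_{j-1}\leq ps_j-\epsilon_j$ for $j\geq2$. It \emph{contains a
Bockstein} if some $\epsilon_j=1$ [if some $s_j$ is odd; note that
$Q^{2s-1}=\beta Q^{2s}$].

For odd $p$ there are two families of Adem relations. The first
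expresses an inadmissible $Q^rQ^s$ as a combination of terms $Q^aQ^b$.
The second expresses an inadmissible $Q^r\beta Q^s$ as a combination of
terms $\beta Q^aQ^b$ and $Q^a\beta Q^b$. For $p=2$ the relations are
\[
  Q^rQ^s=\sum_i\binom{i-s-1}{2i-r}Q^{r+s-i}Q^i\qquad(r>2s).
\]
Together with $\beta^2=0$, these relations rewrite every monomial as a
combination of admissible ones.

Call $Q^Ix=\beta^{\epsilon_1}Q^{s_1}Q^{I'}x$ \emph{basic} if $Q^I$ is
admissible and $2s_1>\deg Q^{I'}x$ [$s_1>\deg Q^{I'}x$]. The class $x$
itself also counts as basic. In the usual notation the inequality reads
$e(I)+b(I)>\deg x$.

\begin{thm}[{\cite[\S I.4]{CLM}}]\label{thm:QX}
Let $X$ be $S^0$, $\CP^\infty_+$ or $T$. Then $H_*(QX)$ is free
commutative on the basic monomials $Q^Ix$, where $x$ runs through the
standard basis of $\tilde H_*(X)$ and a generator of degree zero is
inverted. For $X=T$ these generators are primitive.
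\end{thm}

Let $a_n\in H_n(T)$ be the generator, for $n$ odd. Note that
$\beta a_n=0$.

\begin{lem}\label{lem:J}
Let $J\subseteq H_*(QS^0)$ be the ideal generated by the basic monomials
containing a Bockstein. Then $H_*(QS^0)=H^{(0)}\oplus J$, and
$\partial_*\tilde H_*(QT)\subseteq J$.
\end{lem}

\begin{proof}
The splitting is clear from Theorem~\ref{thm:QX}. The Adem relations
rewrite a monomial containing a Bockstein as a combination of admissible
monomials containing one. (For $p=2$, if $r$ and $s$ are odd and $i$ is
even, then the binomial coefficient above is even.) Such an admissible
monomial, applied to $\iota$, is basic, or zero, or the $p$th power of a
shorter one containing a Bockstein. So it lies in $J$. By the Cartan
formula, $J$ is therefore stable under all $\beta^\epsilon Q^s$. It
contains the classes $\partial_*a_n$, because they have odd degree and
$H^{(0)}$ is even. Now apply Theorem~\ref{thm:QX} to $T$.
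\end{proof}

\subsection{The smash product}

For an infinite loop space $X$, the smash product gives a natural action
$QS^0\wedge X\to X$, written $\circ$ in homology. By the distributive
laws it passes to indecomposables. Thus
\[
  \Lambda=QH_*(QS^0)
\]
is a \emph{graded commutative} ring with unit $\iota$, and $QH_*(X)$ is
naturally a $\Lambda$-module. (Indecomposables are taken modulo the
Pontrjagin unit, so that $\iota$ has a class in $\Lambda$.) Since
$\circ$ is induced by a map of spaces, $\beta$ is a derivation for
$\circ$, and the $P^i_*$ satisfy the Cartan formula for $\circ$.

Put $e_s=Q^s\iota\in\Lambda$. Then $e_0=0$, and $P^i_*e_s$ is a multiple
of $e_{s-i}$. For $x\in QH_*(X)$ we have
\begin{equation}\label{eq:circ}
  e_s\circ x=\sum_{i\geq0}Q^{s+i}P^i_*x ;
\end{equation}
see \cite[I.1.4, II.1.6]{CLM} and \cite[\S2]{L}.

\begin{lem}\label{lem:poly}
Every class $Q^{s_1}\cdots Q^{s_k}\iota\in\Lambda$ is a polynomial in
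the $e_s$.
\end{lem}

\begin{proof}
The subring generated by the $e_s$ contains $\iota$ and is stable under
the $P^i_*$. The formula $Q^sx=e_s\circ x-\sum_{i>0}Q^{s+i}P^i_*x$ shows
that it is stable under all $Q^s$, by induction on $\deg x$.
\end{proof}

\section{The transfer on indecomposables}

The map $Q\partial_*\colon QH_*(QT)\to\Lambda$ is $\Lambda$-linear and
commutes with the operations. Its values on generators are due to Mann,
Miller and Miller. We discard the decomposable terms of their formulas,
as is done in \cite{G}.

\begin{thm}[{\cite[Theorems 4.4 and 4.5]{MMM}}]\label{thm:MMM}
The following hold in $\Lambda$. For odd $p$,
$\partial_*a_n=\pm\beta e_s$ if $n=2s(p-1)-1$, and $\partial_*a_n=0$ for
all other $n$. For $p=2$, $\partial_*a_{2s+1}=e_{2s+1}+Q^{2s}e_1$.
\end{thm}

\subsection{The image}

Write $\Lambda=\Lambda^{(0)}\oplus\Lambda^\beta$, where the summands are
spanned by the basic monomials without and with a Bockstein. The first
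summand is concentrated in even degrees.

\begin{thm}\label{thm:image}
For every $p$, the image of $Q\partial_*$ is $\Lambda^\beta$.
\end{thm}

\begin{proof}
The image lies in $\Lambda^\beta$ by Lemma~\ref{lem:J}. It is an ideal
of $\Lambda$ and is stable under the operations. By
Theorem~\ref{thm:MMM} it contains every $\beta e_s$. (For $p=2$ it
contains $e_1=\partial_*a_1$, hence every $e_{2s+1}$.) By
Lemma~\ref{lem:poly} and the Leibniz rule it contains every
$\beta Q^{s_1}\cdots Q^{s_k}\iota$. Any monomial containing a Bockstein
arises from one of these by applying further operations.
\end{proof}

\subsection{The kernel}

Since $\Lambda$ is graded commutative and the $a_n$ have odd degree, the
Koszul classes
\[
  k_{m,n}=\partial_*a_m\circ a_n+\partial_*a_n\circ a_m\in QH_*(QT)
\]
lie in $\Ker Q\partial_*$. They are nonzero in general: for $p=3$,
formula \eqref{eq:circ} gives $k_{7,7}=\pm\beta Q^3a_3$.

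\begin{thm}\label{thm:kernel}
Let $p$ be odd, and let $U\subseteq\Ker Q\partial_*$ be a graded
subspace stable under $\beta$, the $Q^s$ and the $P^i_*$. Suppose that
$U$ contains the classes $k_{m,n}$ and all elements of odd degree in
$\Ker Q\partial_*$. Then $U=\Ker Q\partial_*$.
\end{thm}

\begin{proof}
Put $M=QH_*(QT)/U$, and let $\varphi\colon M\to\Lambda$ be induced by
$\partial_*$. We must show that $\varphi$ is injective. In odd degrees
it is injective by hypothesis and surjective by
Theorem~\ref{thm:image}. So for $c\in\Lambda$ of even degree there is a
unique $dc\in M$ with $\varphi(dc)=\beta c$.

\smallskip
\emph{Claim: $\beta\,dc=0$ for all $c\in\Lambda^{(0)}$.}
By Lemma~\ref{lem:poly} it is enough to check this for a product
$c=e_{s_1}\circ\dots\circ e_{s_k}$ with all $s_i\geq1$. Choose
$\alpha_i=\pm a_{2s_i(p-1)-1}$ with $\partial_*\alpha_i=\beta e_{s_i}$.
Let $c_i$ be the product with the $i$th factor omitted, and $c_{ij}$ the
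product with the $i$th and $j$th omitted. Then
$x=\sum_ic_i\circ\alpha_i$ satisfies $\partial_*x=\beta c$, so $x$
represents $dc$. Since $\beta\alpha_i=0$,
\[
  \beta x=\sum_{i<j}c_{ij}\circ
  (\partial_*\alpha_i\circ\alpha_j+\partial_*\alpha_j\circ\alpha_i).
\]
Each bracket is a Koszul class up to sign. By \eqref{eq:circ}, $U$ is
stable under multiplication by the $e_s$. Hence $\beta x\in U$, which
proves the claim.

\smallskip
The first family of Adem relations shows that $\Lambda^{(0)}$ is stable
under the $Q^s$. So we can define operations on
$\tilde\Lambda=\Lambda^{(0)}\oplus M$ by
\[
  Q^s(c,m)=(Q^sc,Q^sm),\qquad \beta(c,m)=(0,dc+\beta m).
\]
The map $\Phi\colon\tilde\Lambda\to\Lambda$ given by
$\Phi(c,m)=c+\varphi(m)$ commutes with them. It is injective in odd
degrees.

We check that $\tilde\Lambda$ satisfies the Adem relations, the relation
$\beta^2=0$, and the relations $Q^sx=0$ for $2s\leq\deg x$. All of these
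hold on $M$, which is a quotient of $QH_*(QT)$. On $\Lambda^{(0)}$ there
are three cases.
\begin{itemize}
\item The relations not involving $\beta$ hold because they hold in
$\Lambda$.
\item The Adem relations for $Q^r\beta Q^s$ have one $\beta$ in each
term. They are therefore equations in odd degree, where $\Phi$ is
injective.
\item The relation $\beta^2=0$ is the claim.
\end{itemize}

Next, $\iota$ generates $\tilde\Lambda$ under the operations. It clearly
generates $\Lambda^{(0)}$. The summand $M$ is generated by the $a_n$,
and in $\tilde\Lambda$ each $a_n$ equals $0$ or $\pm\beta Q^s\iota$, by
Theorem~\ref{thm:MMM} and injectivity in odd degrees.

The relations now show that $\tilde\Lambda$ is spanned by the basic
monomials $Q^I\iota$. By Theorem~\ref{thm:QX}, $\Phi$ takes these to a
basis of $\Lambda$. So $\Phi$ is injective, and so is $\varphi$.
\end{proof}

\section{Homology of $\Omega^\infty\Sigma\CPl$}\label{sec:F}

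In this section $p$ is any prime.

\subsection{The cokernel of $\partial_*$}

\begin{proof}[Proof of Theorem~\ref{thm:coker}]
As $QT$ is connected, $C=C_0\otimes\F_p[\iota^{\pm1}]$. So the
statements for $C$ and $C_0$ are equivalent. By Lemma~\ref{lem:J} the
projection $H_*(QS^0)\to H_*(QS^0)/J\cong H^{(0)}$ factors through $C$.
Hence $H^{(0)}\to C$ is injective. By Theorem~\ref{thm:image} the map to
$C_0$ is onto on indecomposables, so it is onto.

By \eqref{eq:lambda}, $\lambda Q^{pI}\iota=Q^I\iota$ for every generator
$Q^I\iota$ of $H^{(0)}$, and $Q^{pI}\iota$ is again such a generator.
Thus $\lambda$ is onto on $C_0$. Dually $\xi$ is injective on $C_0^*$,
which is polynomial by (H3).
\end{proof}

\subsection{The homology of the fibre}

Theorem~\ref{thm:MMM} for $p=2$ shows that $\partial$ maps
$\pi_1QT=\Z$ onto $\pi_1QS^0=\Z/2$. It is then also onto $\pi_2QS^0$,
which is generated by $\eta^2$. So $F$ is connected, and there is an
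exact sequence
\begin{equation}\label{eq:pi}
  0\to\pi_1F\to\Z\to\Z/2\to0 .
\end{equation}
In particular $F\simeq S^1\times\tilde F$, where $\tilde F$ is the
universal cover.

\begin{prop}\label{prop:exact}
The map $\omega_*$ has image $N$. Its Hopf algebra kernel $D$ is
$E[PD]$, and $PD$ is canonically isomorphic to $s^{-1}PC$. In particular
$PD$ is concentrated in odd degrees.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:coker}, Proposition~\ref{prop:collapse} applies to
$F\to QT\to Q_0S^0$. So $\omega_*$ has image $N$. Moreover $H^*(F)$ is a
free $N^*$-module on the square-free monomials in classes $u_i$ which
lift a basis of $s^{-1}QC_0^*$. The $u_i$ have odd degree and are unique
up to elements of $N^*$. The same monomials form a basis of
$D^*=H^*(F)\hcok\omega^*$.

Each $u_i^2$ vanishes in $D^*$. For odd $p$ this is automatic. For $p=2$
the class $u_i^2$ has filtration at most $1$, so in $D^*$ it is a
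combination of $1$ and the $u_j$. Its degree is even and positive, so it
is zero.

Thus $D^*$ is exterior, and $QD^*=s^{-1}QC_0^*$ canonically. By (H2) its
generators can be taken primitive. Now dualise, using $PC=PC_0$.
\end{proof}

Put
\[
  K=PN=\Ker P\partial_*,\qquad
  W=\omega_*\sigma_*QH_*(\Omega F)\subseteq K .
\]
We prove that $W=K$ in Proposition~\ref{prop:Wodd} for odd $p$ and in
Proposition~\ref{prop:Wtwo} for $p=2$. Neither proof uses the splitting
that we now deduce.

\begin{proof}[Proof of Theorem~\ref{thm:F}, given $W=K$]
By Lemma~\ref{lem:hopf}, $N$ is free commutative on a set of primitives.
These lie in $W$, so they lift to primitives of $H_*(F)$. The lifts
define a Hopf algebra section of $\omega_*$. Hence
$H_*(F)\cong D\otimes N$, and the rest follows from
Proposition~\ref{prop:exact}.
\end{proof}

\section{Homology of $\Omega^\infty\CPl$}

In this section $p$ is odd.

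\begin{lem}\label{lem:koszul}
Each Koszul class $k_{m,n}$ is the image in $QH_*(QT)$ of an element of
$W$.
\end{lem}

\begin{proof}
Consider the map of spectra
\[
  \theta=t\wedge1-1\wedge t\colon\Sigma^\infty(T\wedge T)\to\Sigma^\infty T .
\]
We have $t\theta=t\wedge t-t\wedge t=0$, so $\theta$ lifts to
$\Sigma\CPl$. The adjoint of a lift is a map $g\colon T\wedge T\to F$.
Its source is a suspension, so $g_*(a_m\otimes a_n)$ is a suspension,
and $\omega_*g_*(a_m\otimes a_n)\in W$.

The composite $\omega g$ is the adjoint of $\theta$. The adjoint of
$t\wedge1$ sends $a_m\otimes a_n$ to $\partial_*a_m\circ a_n$. The map
$1\wedge t$ is $t\wedge1$ preceded by the switch of factors, so its
adjoint sends $a_m\otimes a_n$ to $-\partial_*a_n\circ a_m$. The
difference of these two classes is $k_{m,n}$.
\end{proof}

\begin{prop}\label{prop:Wodd}
For odd $p$ we have $W=K$.
\end{prop}

\begin{proof}
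Proposition~\ref{prop:browder} applies to $\tilde F$. Since
$F\simeq S^1\times\tilde F$, every primitive of odd degree in $H_*(F)$
is a suspension. The map $H_*(F)\to N$ is onto, so by (H2) it is onto on
primitives of odd degree. Hence $W=K$ in odd degrees.

Let $U$ be the image of $W$ in $QH_*(QT)$. It is stable under the
operations, because they commute with $\omega_*\sigma_*$. It contains
the Koszul classes by Lemma~\ref{lem:koszul}. By (H2) and the previous
paragraph it contains the elements of odd degree in $\Ker Q\partial_*$.
So $U=\Ker Q\partial_*$ by Theorem~\ref{thm:kernel}.

Now let $x\in K$ have even degree. Then $x-w$ is decomposable for some
$w\in W$. By Theorem~\ref{thm:QX}, $x-w=y^p$ for a primitive $y$ of even
degree $2s$. Since $(\partial_*y)^p=0$, Lemma~\ref{lem:hopf} gives
$y\in K$. By induction on the degree $y\in W$, and so
$x=w+Q^sy\in W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
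We have just seen that primitives of odd degree are suspensions. If
$x\in PH_*(F)$ has even degree, Proposition~\ref{prop:Wodd} gives a
class $y$ with $\omega_*x=\omega_*\sigma_*y$. Then $x-\sigma_*y$ lies in
$PD$, which vanishes in even degrees.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
Consider the Serre spectral sequence $E^r$ of the path fibration over
$\tilde F$. It is multiplicative, with
$E^2=H_*(\tilde F)\otimes H_*(\Omega_0F)$. For $y\in Y$ the class
$x=\sigma_*y$ transgresses to $y$. If $\deg y=2s-1$, then
$x^{p-1}\otimes y$ transgresses to $-\beta Q^sy$ by Kudo's theorem
\cite[I.1.1(7)]{CLM}. So we obtain a map to $E^r$ from the acyclic
spectral sequence with $E^2$-term
\[
  \begin{cases}
    E[x]\otimes\F_p[y], & \deg y\text{ even},\\
    \F_p\{1,x,\dots,x^{p-1}\}\otimes E[y]\otimes\F_p[\beta Q^sy],
      & \deg y=2s-1,
  \end{cases}
\]
whose differentials are these transgressions, extended by the Leibniz
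rule.

Multiply these maps together over all $y\in Y$. The resulting map is an
isomorphism on $E^\infty$. The Hopf subalgebra
$H_*(\tilde F)\subseteq H_*(F)$ is primitively generated by
Theorem~\ref{thm:F} and (H2), and $\sigma_*Y$ is a basis of its
primitives. So by (H4) the map is also an isomorphism on the base. By
the comparison theorem \cite{Z} it is an isomorphism on the fibre. The
last statement follows from $\pi_0\Omega F=\pi_1F\cong\Z$.
\end{proof}

\section{The case $p=2$}\label{sec:two}

Let $p=2$ and write $B=Q_0S^0$. Formula \eqref{eq:lambda} and
Theorem~\ref{thm:QX} show that $\lambda$ is onto on $H_*(B)$. It is also
onto on $H_*(Q_0\CP^\infty_+)$, because it is onto on
$H_*(\CP^\infty)$. By (H3), the algebras $H^*(B)$ and
$H^*(Q_0\CP^\infty_+)$ are polynomial.

\begin{lem}\label{lem:Ponto}
The map $P\partial_*\colon PH_*(QT)\to PH_*(B)$ is onto.
\end{lem}

\begin{proof}
By \eqref{eq:lambda}, $\lambda$ kills $\Lambda^\beta$ and is injective
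on $\Lambda^{(0)}$. So the class in $\Lambda$ of a primitive $x$ lies in
$\Lambda^\beta$. Since $H_*(QT)$ is primitively generated,
Theorem~\ref{thm:image} gives a primitive $y$ with $x-\partial_*y$
decomposable. By (H2), $x-\partial_*y=z^2$ for some $z$. The class $z$
is primitive because $H_*(B)\otimes H_*(B)$ is a domain. By induction on
the degree $z$ lies in the image of $P\partial_*$, and then so does $x$.
\end{proof}

\begin{lem}\label{lem:inj}
The map $\sigma_*\colon QH_*(\Omega B)\to PH_*(B)$ is injective, and
$H^*(\Omega_0B)$ is primitively generated.
\end{lem}

\begin{proof}
In degree zero $\sigma_*$ is the Hurewicz isomorphism
$\pi_1B\to H_1(B)$. The nonzero class $w\in H^1(B)$ is a polynomial
generator. Apply Proposition~\ref{prop:collapse} to
$\tilde B\to B\to\RP^\infty$. It shows that $H_*(\tilde B)\to H_*(B)$ is
injective and that $H^*(\tilde B)=H^*(B)/(w)$. The latter is polynomial,
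say on classes $x_i$.

Now apply the proposition to the path fibration over $\tilde B$. The
square-free monomials in the primitive classes $\sigma^*x_i$ form a
basis of $H^*(\Omega_0B)$. Taking coproducts of these monomials shows
that the $\sigma^*x_i$ span all the primitives. Dually, $\sigma_*$ is
injective in positive degrees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Consider the commutative square
\begin{equation}\label{eq:square}
\begin{CD}
  QH_*(Q\CP^\infty_+) @>{Q(\Omega\partial_*)}>> QH_*(\Omega B)\\
  @V{\sigma_*}VV @VV{\sigma_*}V\\
  PH_*(QT) @>{P\partial_*}>> PH_*(B).
\end{CD}
\end{equation}
The left map takes the basic monomials bijectively to the iterated
squares of the basic monomials $Q^Ia_n$. So it is an isomorphism by
Theorem~\ref{thm:QX}. The bottom map is onto by Lemma~\ref{lem:Ponto},
and the right map is injective by Lemma~\ref{lem:inj}. Hence the right
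map is an isomorphism and the top map is onto. It follows that
$H_*(Q_0\CP^\infty_+)\to H_*(\Omega_0B)$ is onto.

Since $\partial$ is onto on $\pi_2$, the sequence
$\Omega_0F\to Q_0\CP^\infty_+\to\Omega_0B$ is a fibration.
Proposition~\ref{prop:collapse} shows that its homology is a short exact
sequence of Hopf algebras. Tensoring with the group algebras of
\eqref{eq:pi} gives the sequence in the theorem.

Finally, $H^*(\Omega_0B)$ embeds in the polynomial algebra
$H^*(Q_0\CP^\infty_+)$, so it is polynomial by (H3). It is primitively
generated by Lemma~\ref{lem:inj}.
\end{proof}

\begin{prop}\label{prop:Wtwo}
For $p=2$ we have $W=K$.
\end{prop}

\begin{proof}
The vertical maps in \eqref{eq:square} identify $K$ with
$\Ker Q(\Omega\partial_*)$. By Theorem~\ref{thm:two} and the right
exactness of $Q$, this kernel is the image of $QH_*(\Omega F)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:F} at all primes.

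\end{document}
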